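# Strong Cosmic Censorship without thresholds for the Yang-Mills field modified RN black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

Tu, Tang and Xu reported two thresholds for the Strong Cosmic Censorship Conjecture (SCCC) on the Reissner-Nordström (RN) black hole with a power Yang-Mills field of exponent $p$. They found violations at small Yang-Mills charge and, in the extremal state, at small scalar charge-to-mass ratio $q/m$. We prove that neither threshold exists for linear scalar fields. For $1/2\le p<3/4$, on every subextremal black hole and for all $q$ and $m$, every nonzero solution with smooth data compactly supported in the exterior fails to be Hölder continuous at the Cauchy horizon. For $m>0$ and any $q$, generic solutions are not even of bounded variation there, and this holds on exactly extremal black holes as well. Both theorems assume no decay and no mode stability, and they include RN itself. For $p<1/2$ there is a cosmological horizon. We show that it carries a slowly damped mode, which enforces the SCCC for neutral massless fields at $Q=M$ and small Yang-Mills charge.

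## I. Introduction

General relativity loses its predictive power at the Cauchy horizon of a charged black hole. Penrose's SCCC [1] asserts that generic perturbations make this horizon singular. In Christodoulou's formulation [2], the linear test is whether a scalar field generically fails to lie in $H^1_{\rm loc}$ there.

For neutral massless fields on subextremal RN, Luk and Oh [3] proved this failure. Gleeson [4] extended it to $W^{1,s}$, $s>1$, near extremality, and scattering approaches were developed in [5,6]. On extremal RN the same fields do extend in $H^1$ [7,8], and Gajic and Luk [9] obtained extensions for charged fields under decay assumptions. For charged massive fields on subextremal interiors, Van de Moortel [10] proved $H^1$ blow-up, and Kehle and Van de Moortel [11] proved $W^{1,1}$ blow-up. These two results are nonlinear, but they assume bounds on the tail along the event horizon. Such tails have been established for neutral massive fields [12] and for charged massless fields [13]. When a cosmological horizon is present, the regularity is instead governed by quasinormal modes (QNMs) [14,15].

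Tu, Tang and Xu [16] applied the QNM criterion to the Yang-Mills field modified RN black hole. At $M=Q=1$ they found that the SCCC fails for small Yang-Mills charge $q_{YM}$ and holds for larger values. Following [17], they also argued that in the extremal state it holds when $q/m$ obeys a Weak Gravity Conjecture bound and fails when $q/m$ is small.

This paper replaces these approximate criteria by three theorems.

1. Without a cosmological horizon, **every** nonzero solution on a subextremal black hole is singular, for all $q$ and $m$. It lies in no $W^{1,s}$ with $s>1$ and in no $H^{1/2+\epsilon}$.
2. If $m>0$, generic solutions have infinite total variation at the Cauchy horizon, for every $q/m$ and **including the extremal case**.
3. With a cosmological horizon, explicit conditions give a QNM that makes generic solutions singular. They cover every cosmological example in [16].

For neutral massive fields on subextremal RN, the second statement is what [11] and [12] together lead one to expect. To our knowledge it is new, even on RN, for charged massive fields without a tail assumption and for extremal black holes. The link between interior scattering coefficients and the Cauchy horizon goes back to Chandrasekhar and Hartle [18]. The role of the frequencies $\pm m$ is known from [12] and the works cited there. Our method differs in that it computes no tail. We show that regularity at the Cauchy horizon would remove a singularity of the Laplace transform that cannot be removed.

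Section II describes the black hole. Section III sets up the perturbation problem and the SCCC criterion. Section IV develops the methods, Section V proves the theorems, and Section VI summarizes.

## II. Yang-Mills field modified RN black hole

The metric is [16,19]

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{Q_{YM}}{r^{4p-2}}. \tag{1}$$

Here $M>0$, $Q\ne0$, $0<p<3/4$, and $Q_{YM}=2^{2p-1}q_{YM}^{2p}/(4p-3)\le0$ in the normalization of [16].

The first two theorems use only the following properties.

**(H1)** $f$ is real analytic on $(0,\infty)$ and has a largest zero $r_+$. Either $r_+$ and the next zero $r_-$ are simple (*subextremal*), or $r_+$ is a double zero (*extremal*), in which case we put $r_-=r_+$.

**(H2)** For some $f_\infty,c,\eta>0$ and $0<\gamma\le1$,

$$f=f_\infty\big(1-cr^{-\gamma}\big)+O(r^{-\gamma-\eta}),\qquad f_r=f_\infty c\gamma\, r^{-\gamma-1}+O(r^{-\gamma-1-\eta}).$$

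For $1/2<p<3/4$ and $Q_{YM}<0$, (H2) holds with $f_\infty=1$, $\gamma=4p-2$ and $c=|Q_{YM}|$. For $p=1/2$ with $Q_{YM}>-1$, and for RN, it holds with $f_\infty=1+Q_{YM}$, $\gamma=1$ and $c=2M/f_\infty$. In these cases $f$ is positive at both ends, and Descartes' rule of signs allows at most two zeros with multiplicity. So every such black hole satisfies (H1). In particular, $M=Q=1$ with $Q_{YM}<0$ is subextremal, because $f(1)<0$.

For $p<1/2$ and $Q_{YM}<0$, we have $f\to-\infty$, and there are at most three zeros. We then consider three simple zeros $r_-<r_+<r_c$, where $r_c$ is a cosmological horizon. In all cases $\kappa_i=|f_r(r_i)|/2$.

## III. Scalar field perturbation and Strong Cosmic Censorship Conjecture

### A. Scalar field perturbation

Let $(\nabla-iqA)^2\Phi=m^2\Phi$, with $A=-(Q/r)dt$, $q\in\mathbb R$ and $m\ge0$. Put $e=qQ$ and $dx=dr/f$. A prime denotes $\partial_x$. Each spherical harmonic component $\psi$ of $r\Phi$ satisfies

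$$D_t^2\psi-\psi''+V\psi=0,\qquad D_t=\partial_t+\frac{ie}{r},\qquad V=fU,\qquad U=m^2+\frac{\ell(\ell+1)}{r^2}+\frac{f_r}{r}. \tag{2}$$

The radial equation at frequency $\omega$ is

$$Z''+(k^2-V)Z=0,\qquad k=\omega-e/r. \tag{3}$$

Choose $\Gamma$ with $\Gamma'=e/r$, and set

$$\sigma=\omega x-\Gamma,\qquad k_\pm=\omega-e/r_\pm,\qquad [Z_1,Z_2]=Z_1Z_2'-Z_1'Z_2 .$$

The *interior* is the interval just below $r_+$ on which $f\neq0$. The same formulas apply there. Let $v=t+x$ and $u=t-x$. The coordinates $(v,r)$ and the gauge $\psi^{\rm in}=e^{-i\Gamma}\psi$ are regular at the event horizon. In them, (2) becomes

$$\Big(\partial_v+\frac f2\partial_r+\frac{ie}{r}\Big)\psi^{\rm in}=\chi,\qquad \partial_r\chi=\frac12\Big(U-\frac{ie}{r^2}\Big)\psi^{\rm in}. \tag{4}$$

We take smooth data $(\psi,D_t\psi)=(\psi_0,\psi_1)$ at $t=0$, supported in an exterior interval $x_1<x<x_2$. The solution vanishes on the cone $v=x_1$, $t\ge0$, and we continue it by zero along this cone into the interior. This amounts to extending the data by zero to a slice that crosses the horizon. A *ray* is a line $u=\text{const}$ in the interior that starts on $v=x_1$.

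Only crude bounds are needed. The coefficients of (2) are bounded in the exterior, so the energy estimate bounds the Sobolev norms of $\psi$ by $Ce^{Ct}$. Now integrate the second equation of (4) inward from $x=x_1$, and the first along outgoing lines from $v=x_1$. Gronwall's inequality gives

$$|\psi^{\rm in}|+|\chi|\le Ce^{Cv} \tag{5}$$

between $x=x_1$ and any fixed ray. For large $\operatorname{Im}\omega$ we may therefore define

$$y(\omega,x)=\int_0^\infty e^{i\omega t}\psi\,dt,\qquad \hat\psi_H(\omega)=\int_{x_1}^\infty e^{i\omega v}\psi^{\rm in}(v,r_+)\,dv .$$

In the exterior, $y(\omega,\cdot)\in L^2(dx)$ and

$$y''+(k^2-V)y=-F,\qquad F=\psi_1-ik\psi_0 . \tag{6}$$

### B. Strong Cosmic Censorship Conjecture

Every ray reaches the Cauchy horizon $r=r_-$ as $v,x\to+\infty$. The coordinates $(u,r)$ and the gauge $\psi^{\rm out}=e^{i\Gamma}\psi$ are regular there. In the subextremal case, $r-r_-$ is comparable to $e^{-\kappa_-v}$ along the ray.

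Consider a one-sided neighbourhood of a sphere of the Cauchy horizon. Projecting on a harmonic and applying Fubini's theorem and Sobolev embedding gives the following statements for almost every ray in it.

* If $\Phi\in W^{1,1}$, or if $\Phi$ has bounded variation, then $\int|\partial_v\psi^{\rm out}|\,dv<\infty$.
* If $\Phi\in W^{1,s}$ with $s>1$, then $\psi^{\rm out}$ is Hölder continuous in $r$ with exponent $1-1/s$.
* If $\Phi\in H^{1/2+\epsilon}$ with $0<\epsilon<1$, then $\psi^{\rm out}$ is Hölder continuous in $r$ with exponent $\epsilon$.

It therefore suffices to prove blow-up along every ray. Let $\beta$ be the supremum of the Hölder exponents of generic solutions, with $\beta=0$ if there are none. The linear SCCC holds if $\beta<1/2$. The usual QNM criterion estimates $\beta$ by $-\operatorname{Im}\omega/\kappa_-$ for the least damped mode.

## IV. Method introduction

### A. Jost solutions

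Consider an end $x\to\pm\infty$ that is a horizon, or that is spatial infinity with $m=0$. At such an end $V$ and $k'$ are integrable, even if the horizon is extremal, and $k$ tends to a limit $k_*$. We recall some standard facts.

**Lemma 1.**

(a) For $\operatorname{Im}\omega\ge0$ and $k_*\ne0$, equation (3) has a solution with $e^{\mp i\sigma}Z\to1$ and $(e^{\mp i\sigma}Z)'\to0$ as $x\to\pm\infty$. It is continuous in $\omega$, and $e^{\mp i\sigma}(Z,Z')$ is bounded near the end, locally uniformly in $\omega$. For $\operatorname{Im}\omega>0$ it is holomorphic and spans the solutions that are $L^2$ at that end.

(b) At a simple zero of $f$ with surface gravity $\kappa$, $e^{\mp i\sigma}Z$ is a convergent power series in the distance in $r$ from that zero. It is meromorphic in $\omega\in\mathbb C$, with at most simple poles at $k_*=-ij\kappa$, $j\ge1$.

(c) For $\operatorname{Im}\omega\le0$ and $k_*\ne0$, every solution has $e^{-i\sigma}Z$ bounded as $x\to+\infty$, locally uniformly in $\omega$ and in the Cauchy data.

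*Proof.* Take the end $+\infty$. Put $h=e^{-i\sigma}Z$ and $h_\pm=e^{-i\sigma}(Z'\pm ikZ)$. Then $h=(h_+-h_-)/(2ik)$ and

$$h_+'=(V+ik')h,\qquad h_-'=-2ikh_-+(V-ik')h .$$

Note that $\operatorname{Im}k=\operatorname{Im}\omega$. For $\operatorname{Im}\omega\ge0$, integrating from $+\infty$ with $(h_+,h_-)\to(2ik_*,0)$ gives a Volterra system with integrable kernel. Iteration proves (a). For $\operatorname{Im}\omega\le0$, Gronwall's inequality in the forward direction proves (c). Part (b) is the Frobenius method, whose $j$th denominator is proportional to $j(j-ik_*/\kappa)$. The end $-\infty$ is symmetric. ∎

We write $Z_H$, $Z_C$ and $Z_c$ for these solutions at the event, Cauchy and cosmological horizons.

For $x\le x_1$, $y$ is an $L^2$ solution of (3), and $e^{i\sigma}y\to\hat\psi_H$ as $x\to-\infty$. Hence, in the exterior,

$$y=\hat\psi_HZ_H+y_1,\qquad [Z_H,y]=-\int Z_HF\,dx\quad(x\ge x_2). \tag{7}$$

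Here $y_1$ is the solution of (6) that vanishes for $x\le x_1$. It is entire in $\omega$.

### B. Transfer from the Cauchy horizon to the event horizon

In the subextremal case define $\mathcal T=[Z_H,Z_C]/(2i)$, using the interior solutions. In the extremal case define $\mathcal T=k_+$. Then

$$\mathcal T(\omega)\ne0\quad\text{for real }\omega\text{ with }k_+k_->0. \tag{8}$$

Indeed, in the subextremal case a zero would give $Z_C=BZ_H$. The conserved quantity $\operatorname{Im}(\bar Z_CZ_C')$ would then equal both $k_-$ and $-|B|^2k_+$, which is impossible.

**Lemma 2.** Fix a ray.

(a) Suppose $\int|\partial_v\psi^{\rm out}|\,dv<\infty$ along it. Then $\mathcal T\hat\psi_H$ extends holomorphically to $\operatorname{Im}\omega>0$, and continuously to all real $\omega$ with $k_-\ne0$.

(b) Suppose the black hole is subextremal and $\psi^{\rm out}$ is Hölder continuous along the ray with exponent $\epsilon\in(0,1]$. Then $\mathcal T\hat\psi_H$ extends holomorphically to $\operatorname{Im}\omega>-\epsilon\kappa_-$.

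*Proof.* Let $D_v=(D_t+\partial_x)/2$ and $D_u=(D_t-\partial_x)/2$. A bar on these operators denotes $e\to-e$. Put $\Theta=e^{i\omega t}Z_C$ and $\theta=e^{-i\sigma}Z_C$. Equations (2) and (3) give

$$D_uD_v\psi=-\tfrac14(V-ik')\psi,\qquad \bar D_v\bar D_u\Theta=-\tfrac14(V-ik')\Theta .$$

Hence $\partial_u(\Theta D_v\psi)=\partial_v(\psi\bar D_u\Theta)$. For large $\operatorname{Im}\omega$, it follows from (5) and from $\psi|_{v=x_1}=0$ that

$$I(\omega)=\int_{x_1}^\infty\Theta D_v\psi\,dv=\int_{x_1}^\infty e^{i\omega v}\theta\chi\,dv$$

is the same on every ray.

Now let the ray approach the event horizon. In the extremal case $\theta\to1$. In the subextremal case the Frobenius exponents of $\theta$ at $r_+$ are $0$ and $-ik_+/\kappa_+$, and the second has positive real part. So $\theta$ is bounded, it has a limit $\theta_+$, and $\theta'\to0$. Evaluating the Wronskian at $r_+$ gives $\mathcal T=k_+\theta_+$.

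On the horizon, $\chi=(\partial_v+ie/r_+)\psi^{\rm in}$. Dominated convergence therefore gives $I=-i\mathcal T\hat\psi_H$ in both cases. On the given ray this reads

$$-i\,\mathcal T\hat\psi_H=\int_{x_1}^\infty E\,\partial_v\psi^{\rm out}\,dv,\qquad E=e^{i\omega v-2i\Gamma}\theta . \tag{9}$$

By Lemma 1, $|E|+|\partial_vE|\le Ce^{-v\operatorname{Im}\omega}$, locally uniformly in the ranges of $\omega$ considered. This proves (a).

In case (b), $\psi^{\rm out}=\psi_\infty+O(e^{-\epsilon\kappa_-v})$ for a constant $\psi_\infty$. Integration by parts turns the right side of (9) into

$$E|_{v=x_1}\psi_\infty-\int_{x_1}^\infty\partial_vE\,(\psi^{\rm out}-\psi_\infty)\,dv .$$

This is holomorphic for $\operatorname{Im}\omega>-\epsilon\kappa_-$. ∎

### C. The obstruction at the threshold frequency

Assume (H2). Put $\mu=m\sqrt{f_\infty}$, and choose $\omega_0\in\{\mu,-\mu\}$ with $e\omega_0\le0$.

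This choice is what removes the dependence on $q/m$. The charge repels at one of the two thresholds, but it attracts at the other. For $m>0$ we obtain

$$k_+k_->0,\qquad k^2-V\ge m^2(f_\infty-f)-O(r^{-2})\ge c_1x^{-\gamma}\qquad\text{at }\omega=\omega_0, \tag{10}$$

where $c_1>0$ and the second inequality holds for large $x$.

**Lemma 3.** Let $y(\omega,x)$ solve (3) for $x\ge x_2$. Suppose its Cauchy data are meromorphic for $\operatorname{Im}\omega>0$, and that $y\in L^2(x_2,\infty)$ for large $\operatorname{Im}\omega$.

(a) If $m>0$ and the Cauchy data are continuous on a closed upper half-disc centred at $\omega_0$, then $y(\omega_0,\cdot)=0$.

(b) If $m\ge0$ and the Cauchy data extend meromorphically to a neighbourhood of $\omega_0$, then $y\equiv0$.

*Proof.* Suppose $\omega^2-\mu^2\notin[0,\infty)$. We have $k^2-V\to\omega^2-\mu^2$ as $x\to\infty$. So for large $X$, the Dirichlet operator $-\partial_x^2-k^2+V$ on $L^2(X,\infty)$ is invertible by a Neumann series. The $L^2$ solutions therefore form a line that depends holomorphically on $\omega$, and the line is real for real $\omega$. By the identity theorem, $y$ lies on this line throughout the upper half-plane, away from its poles.

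(a) Suppose $y(\omega_0,X)\ne0$ for some $X$. Let $\mathcal I\subset(-\mu,\mu)$ be a short open interval with endpoint $\omega_0$. By continuity, for $\omega\in\mathcal I$ the function $y(\omega,\cdot)$ is a multiple of the real $L^2$ solution and does not vanish at $X$.

Let $N(\omega)$ be its number of zeros in $(X,\infty)$. The zeros are simple and cannot cross $X$. They cannot enter from infinity either: locally uniformly in $\mathcal I$ we have $k^2-V<0$ for large $x$, and an $L^2$ solution has no zeros there. Hence $N$ is finite and constant on $\mathcal I$.

By (10), however, every real solution at $\omega_0$ has infinitely many zeros. Continuous dependence on compact intervals and Sturm's separation theorem give $N(\omega)\to\infty$ as $\omega\to\omega_0$. This is a contradiction.

(b) Suppose $y\not\equiv0$. After multiplying by a power of $\omega-\omega_0$, we may assume that $y$ is holomorphic near $\omega_0$ and that $y(\omega_0,\cdot)\ne0$. For $m>0$ this contradicts (a). It remains to treat $m=0$, where $\omega_0=0$.

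*Step 1: the Taylor coefficients are bounded.* Let $h=e^{-i\sigma}y$, and take a small circle $|\omega|=\delta$. On its lower half, $h$ is bounded uniformly for large $x$ by Lemma 1(c). On its upper half, $y$ is a continuous multiple of the Jost solution, so $h$ is bounded by Lemma 1(a). By Cauchy's estimate, every coefficient of $h=\sum_{j\ge0}\omega^jh_j(x)$ is bounded as $x\to\infty$. Also $h_0\not\equiv0$. Equation (3) gives

$$\mathcal Ph_0=0,\qquad \mathcal Ph_j=-2ih_{j-1}'\quad(j\ge1),\qquad \mathcal P=\partial_x^2-\frac{2ie}{r}\partial_x+ik'-V . \tag{11}$$

*Step 2: reduction to an exceptional case.* Put $\hat e=e/f_\infty$ and $L=\ell(\ell+1)/f_\infty$. Up to relative errors that decay like a power of $x$, $\mathcal P$ is an Euler operator. Its indicial polynomial is

$$J(\lambda)=\lambda(\lambda-1)-2i\hat e\lambda+i\hat e-L .$$

By Levinson's theorem in the variable $\log x$ [20], there is a basis of solutions $x^{\lambda}(1+o(1))$, where $\lambda$ runs over the roots of $J$. The asymptotics may be differentiated once, and a double root adds a logarithm.

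The real parts of the roots sum to $1$. Since $h_0$ is bounded, one root $\lambda$ has $\operatorname{Re}\lambda\le0$, and the other has real part at least $1$. Moreover $h_0\sim C_0x^\lambda$ with $C_0\ne0$.

Suppose $\lambda\notin\{0,-1,-2,\dots\}$. We claim that

$$\mathcal Ph_j=x^{\lambda+j-2}(A_j+o(1)),\qquad A_j\ne0, \tag{12}$$

up to and including the first $j$ with $\operatorname{Re}\lambda+j>0$. For $j=1$ this holds with $A_1=-2i\lambda C_0$. Assume it holds for some $j$ with $\operatorname{Re}\lambda+j\le0$. Variation of constants and the boundedness of $h_j$ give

$$h_j'=x^{\lambda+j-1}\Big(\frac{(\lambda+j)A_j}{J(\lambda+j)}+o(1)\Big).$$

By (11), this proves (12) for $j+1$.

Now take the first $j$ with $\operatorname{Re}\lambda+j>0$. Choose $\phi\in C_c^\infty(0,\infty)$ with $\int\phi(z)z^{\lambda+j-2}dz\ne0$, and integrate (12) against $\phi(x/X)$. After integration by parts the left side is $O(X^{-1})$, because $h_j$ is bounded. The right side has size $X^{\operatorname{Re}\lambda+j-1}$. This is impossible as $X\to\infty$.

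Hence $\lambda=-n$ for an integer $n\ge0$. The equation $J(-n)=0$ then forces $e=0$ and $L=n(n+1)$.

*Step 3: the exceptional case.* Let $\rho=f_\infty x$. By (H2),

$$r=\rho-\frac{c\rho^{1-\gamma}}{1-\gamma}+o(\rho^{1-\gamma})\quad(\gamma<1),\qquad r=\rho-c\log\rho+\text{const}+o(1)\quad(\gamma=1).$$

Substituting in (2) gives $V=n(n+1)x^{-2}+V_1$, where

$$V_1=\begin{cases}x^{-2-\gamma}(b+o(1)), & \gamma<1\text{ or }n=0,\\ x^{-3}(b\log x+b_1+o(1)), & \gamma=1,\ n\ge1,\end{cases}\qquad b>0. \tag{13}$$

Explicitly, $b=cf_\infty^{-\gamma}\big[\gamma+n(n+1)\frac{1+\gamma}{1-\gamma}\big]$ for $\gamma<1$. For $\gamma=1$, $b=c/f_\infty$ if $n=0$, and $b=2n(n+1)c/f_\infty$ otherwise.

If $n\ge1$, we lower $n$ by a Darboux transformation [21]. Let $y_0=x^{-n}(1+O(x^{-\eta_1}))$, with some $\eta_1>0$, be the decaying solution of $y_0''=Vy_0$. Put $W=-y_0'/y_0$ for large $x$. Then $\tilde y=y'+Wy$ solves (3) with potential $\tilde V=2W^2-V$. It is holomorphic near $\omega=0$, lies in $L^2$ for $\operatorname{Im}\omega>0$, and is not identically zero.

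Integrating the derivative of $[x^{-n},y_0]$ gives

$$W=\frac nx+W_1,\qquad W_1=\frac{x^n}{y_0}\int_x^\infty z^{-n}V_1y_0\,dz .$$

Thus $\tilde V=n(n-1)x^{-2}+\tilde V_1$, with $\tilde V_1=4nW_1/x+2W_1^2-V_1$. In the two cases of (13), respectively,

$$\tilde V_1=x^{-2-\gamma}\Big(b\,\frac{2n-1-\gamma}{2n+1+\gamma}+o(1)\Big),$$

$$\tilde V_1=x^{-3}\Big(\frac{n-1}{n+1}(b\log x+b_1)+\frac{nb}{(n+1)^2}+o(1)\Big).$$

So $\tilde V$ satisfies (13) with $n-1$ in place of $n$. After $n$ steps we reach $V=x^{-2-\gamma}(b+o(1))$ with $b>0$.

Divide the transformed solution by a power of $\omega$ so that it is nonzero at $\omega=0$. Step 1 applies again, since it used only the integrability of $V$ and $k'$. The bounded solution $h_0$ tends to a constant $C\ne0$, so

$$h_0'=-\int_x^\infty Vh_0\,dz\sim-\frac{Cb}{1+\gamma}\,x^{-1-\gamma}.$$

Therefore $h_1''=Vh_1-2ih_0'\sim C_1x^{-1-\gamma}$ with $C_1\ne0$. Boundedness of $h_1$ forces $h_1'\sim-(C_1/\gamma)x^{-\gamma}$. Since $\gamma\le1$, this makes $h_1$ unbounded, which is the final contradiction. ∎

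## V. Results analysis

### A. Results for all scalar fields on subextremal black holes

**Theorem 1.** Assume (H1) and (H2), with a subextremal black hole. Let $q\in\mathbb R$ and $m\ge0$, and let $\Phi$ arise from nonzero smooth data compactly supported in the exterior. Along every ray, each nonzero harmonic component of $\Phi$ fails to be Hölder continuous at the Cauchy horizon, for every positive exponent. Hence $\beta=0$. Near any sphere of the Cauchy horizon, $\Phi$ lies in no $W^{1,s}$ with $s>1$ and in no $H^{1/2+\epsilon}$ with $\epsilon>0$.

*Proof.* Suppose a component $\psi$ is Hölder continuous along one ray. By (8), the meromorphic function $\mathcal T$ is not identically zero. Lemma 2(b) and (7) then show that $y$ is meromorphic in a half-plane $\operatorname{Im}\omega>-\epsilon\kappa_-$. By Lemma 3(b), $y=0$ for $x\ge x_2$. Thus $\psi=0$ for $t\ge0$, $x\ge x_2$.

It remains to show that this forces $\psi\equiv0$. The rest of the argument takes place in the exterior.

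Equation (2) is also hyperbolic with $x$ as the evolution variable. Uniqueness from the half-line $x=x_2$, $t\ge0$ gives $\psi=0$ for $x\le x_2$, $v\ge x_2$. For $t\le0$, finite propagation speed gives $\psi=0$ when $v\ge x_2$. So $\psi$ vanishes whenever $v\ge x_2$.

In the coordinates $(u,v)$, the system (4) now takes the Volterra form

$$\psi^{\rm in}(u,v)=\int_{x_2}^v\exp\Big(-i\int_{v'}^v\frac er\,dv''\Big)\chi(u,v')\,dv',$$

$$\chi(u,v)=\chi(0,v)-\frac14\int_0^u(V-ik')\psi^{\rm in}(u',v)\,du' .$$

On any compact rectangle the coefficients extend holomorphically in $u$ to a thin complex rectangle, and Picard iteration converges uniformly there. Hence $\psi^{\rm in}(\cdot,v)$ is real analytic on $\mathbb R$.

For $v\le x_1$, finite propagation speed gives $\psi=0$ when $u\ge-x_1$. By analyticity this holds for all $u$. So $\psi$ is supported in the strip $x_1\le v\le x_2$.

The time-reversed field $\overline{\psi(-t,x)}$ also solves (2), with data supported in $(x_1,x_2)$. It has compact support in $t$ for each $x$, so its Laplace transform is entire. By Lemma 3(b), the transform vanishes for $x\ge x_2$.

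Thus $\psi=0$ for $x\ge x_2$ and all $t$. Uniqueness in the $x$ direction gives $\psi\equiv0$. The Sobolev statements follow from Section III B. ∎

### B. Results for charged massive scalar fields, including the extremal state

For $m>0$, define one linear functional of the data for each spherical harmonic:

$$\Lambda=\int Z_H(\omega_0,x)\Big[\psi_1-i\Big(\omega_0-\frac er\Big)\psi_0\Big]dx . \tag{14}$$

By (10), $k_+\ne0$ at $\omega_0$, so $Z_H(\omega_0,\cdot)$ is defined and nonzero. Each $\Lambda$ is therefore continuous and nontrivial.

**Theorem 2.** Assume (H1) and (H2), with the black hole subextremal or extremal. Let $m>0$ and $q\in\mathbb R$. If $\Lambda\ne0$ for some harmonic, then that component satisfies

$$\int|\partial_r\psi^{\rm out}|\,|dr|=\infty$$

along every ray. Hence, for all data outside a closed subspace of infinite codimension, $\Phi$ is not of bounded variation near any sphere of the Cauchy horizon. In particular it lies in neither $W^{1,1}$ nor $H^1$ there.

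*Proof.* Suppose the integral is finite on one ray. By (8) and (10), $\mathcal T(\omega_0)\ne0$, and $k_\pm\ne0$ at $\omega_0$. Lemma 2(a) shows that $\hat\psi_H$ is meromorphic in the upper half-plane and continuous on a closed upper half-disc centred at $\omega_0$. By (7) and Lemma 1(a), the same holds for the Cauchy data of $y$.

Lemma 3(a) gives $y(\omega_0,x)=0$ for $x\ge x_2$. The second identity in (7) then gives $\Lambda=0$, a contradiction.

The exceptional data lie in the common kernel of the functionals (14). These are linearly independent, because they act on different harmonics. ∎

No bound on $q/m$ enters. The mass hypothesis cannot be dropped, because neutral massless fields on extremal RN extend in $H^1$ [7,8]. Thus an arbitrarily small mass restores the linear SCCC on extremal RN.

Theorems 1 and 2 also give genericity in any larger linear space of smooth data, for example data that do not vanish on the horizon. The data with regular solutions form a linear subspace. Its intersection with our class already has infinite codimension.

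### C. Results for neutral and massless scalar fields with a cosmological horizon

**Theorem 3.** Let $0<p<1/2$ and $q=m=0$. Suppose $f$ has three simple zeros, and that

$$2\kappa_c<\min(\kappa_+,\kappa_-),\qquad r_cf_{rr}(r_c)>f_r(r_c). \tag{15}$$

Then there is a QNM with $\ell=0$ and frequency $-i\alpha_*$, where $\kappa_c<\alpha_*<2\kappa_c$. For data outside a closed hyperplane, the spherical mean of $\Phi$ is not Hölder continuous along any ray with any exponent larger than $\alpha_*/\kappa_-$. Hence $\beta<2\kappa_c/\kappa_-$, and the linear SCCC holds if also $4\kappa_c\le\kappa_-$.

*Proof.* Take $\ell=0$ and $\omega=-i\alpha$ with $\alpha>0$. With $w=f/r$ we have $V=w'+w^2$. For a solution $Z$ of (3), put

$$P=\tfrac12\Big(Z+\frac{Z'-wZ}{\alpha}\Big),\qquad S=\tfrac12\Big(Z-\frac{Z'-wZ}{\alpha}\Big).$$

Then $Z=P+S$, and

$$P'=\alpha P+wS,\qquad S'=-\alpha S+wP,\qquad [Z_1,Z_2]=2\alpha(S_1P_2-P_1S_2). \tag{16}$$

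*Signs.* For $\alpha<\kappa_+$, the solution $Z_H$ is given on either side of the event horizon by

$$e^{\alpha x}S_H=1+\int_{-\infty}^xw\,e^{\alpha z}P_H\,dz,\qquad e^{-\alpha x}P_H=\int_{-\infty}^xw\,e^{-\alpha z}S_H\,dz .$$

Iteration converges because $w=O(e^{2\kappa_+x})$. The result is $e^{-\alpha x}(1+O(e^{2\kappa_+x}))$, which identifies it with the Frobenius solution. Since $w$ has a fixed sign, the iteration shows that $S_H>0$ and that $P_H$ has the sign of $w$.

The same iteration from $+\infty$ gives two further facts.

* In the interior, where $w<0$, the solution $Z_C\sim e^{\alpha x}$ has $P_C>0$ and $S_C>0$ for $\alpha<\kappa_-$.
* In the exterior, where $w>0$, the solution $Z_d\sim e^{-\alpha x}$ that decays at $r_c$ has $S_d>0$ and $P_d<0$.

For $0<\alpha\le2\kappa_c$, equation (16) therefore yields

$$\mathcal T(-i\alpha)\ne0,\qquad [Z_H,Z_d]<0 . \tag{17}$$

*Existence of the mode.* Let $\zeta=e^{-2\kappa_cx}$, and fix the origin of $x$ so that $r_c-r=\zeta+O(\zeta^2)$. Expanding $dr/dx=f$ gives $w=w_1\zeta+w_2\zeta^2+\cdots$, with

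$$w_1=\frac{2\kappa_c}{r_c}>0,\qquad w_2=\frac{r_cf_{rr}(r_c)-f_r(r_c)}{r_c^2}>0 .$$

For $Z_c$, insert $P=e^{\alpha x}\sum p_j\zeta^j$ and $S=e^{\alpha x}\sum s_j\zeta^j$ in (16), with $p_0=1$ and $s_0=0$. This gives $p_1=0$ and

$$s_j=\frac{w_j}{2(\alpha-j\kappa_c)},\qquad j=1,2 .$$

The residue of $Z_c$ at $\alpha=j\kappa_c$ is thus a solution with leading term $\tfrac12w_je^{-\alpha x}$. It must equal $\tfrac12w_jZ_d$.

The function $\Delta(\alpha)=[Z_H,Z_c]$ is real and continuous on $(\kappa_c,2\kappa_c)$. By (17), it tends to $-\infty$ at the left endpoint and to $+\infty$ at the right endpoint. So it vanishes at some $\alpha_*$.

*Blow-up.* For large $\operatorname{Im}\omega$, $y$ is a multiple of $Z_c$ on $x\ge x_2$. Equations (6) and (7) give

$$\hat\psi_H=-\frac{\int Z_cF\,dx}{[Z_H,Z_c]} .$$

Outside the hyperplane of data on which the numerator vanishes at $-i\alpha_*$, this function has a pole there. By (17), so does $\mathcal T\hat\psi_H$. Lemma 2(b), whose proof does not use (H2), excludes every Hölder exponent $\epsilon$ with $\epsilon\kappa_->\alpha_*$. ∎

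**Corollary.** Let $M=Q=1$ and $0<p<1/2$. For all sufficiently small $q_{YM}>0$,

$$\beta<(2-4p)\,r_c^{-2p},$$

and this bound tends to $0$ as $q_{YM}\to0$. For $p=0.3$, we have $\beta<0.11$ whenever $0<|Q_{YM}|\le0.06$.

*Proof.* Put $\nu=2-4p$ and $a=|Q_{YM}|$, so that $f=(1-1/r)^2-ar^\nu$. At any zero of $f$,

$$\kappa=\tfrac12\sqrt a\;r^{\nu/2-2}\,|2-\nu(r-1)|,\qquad r^2f_{rr}-rf_r=\nu(2-\nu)\Big(1-\frac1r\Big)^2-\frac6r+\frac8{r^2}.$$

Since $r_-<1$, the first formula gives $\kappa_-\ge\sqrt a$. It also gives $2\kappa_c<\nu\sqrt a\,r_c^{-2p}$. As $a\to0$, we have $r_+\to1$, $\kappa_+/\sqrt a\to1$ and $r_c\to\infty$. Hence (15) holds for small $a$, and the bound follows.

For $p=0.3$, the function $(1-1/r)^2r^{-0.8}$ exceeds $0.06$ at both $r=1.4$ and $r=30$. So for $a\le0.06$ there are three simple zeros, with $r_+<1.4$ and $r_c>30$. Then $\kappa_+>0.4\sqrt a$ and $2\kappa_c<0.11\sqrt a$. The second condition in (15) holds because $0.96\,(29/30)^2>6/30$. ∎

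All three values of $q_{YM}$ in Table I of [16] have $|Q_{YM}|<0.057$, so the corollary covers them. The violations reported in [16] compare with our results as follows.

| Case | Reported in [16] | Proved here |
|---|---|---|
| $M=Q=1$, $p=0.3$, $q_{YM}=0.0035$ | $\beta\ge0.63$ | $\beta<0.11$ |
| $M=Q=1$, $p=0.5$, $q_{YM}=0.01$ | $\beta\ge0.87$ | $\beta=0$ |
| $M=Q=1$, $p=0.7$, $q_{YM}=0.01$ | $\beta\ge0.93$ | $\beta=0$ |
| Extremal, $p=0.5$, small $q/m$ | SCCC violated | generically not in $W^{1,1}$ |

The discrepancy does not require the QNM frequencies in [16] to be inaccurate. Those modes do not control the latest times. For $p\ge1/2$ the singularity at $\omega_0$ dominates them, and for $p=0.3$ the cosmological mode does.

## VI. Summary

For $1/2\le p<3/4$, the linear SCCC holds on every subextremal Yang-Mills field modified RN black hole, for every scalar charge and mass. No nonzero data compactly supported in the exterior are exceptional. Massive fields generically have infinite total variation at the Cauchy horizon, also at exact extremality and independently of the Weak Gravity Conjecture. Both results hold for every metric satisfying (H1) and (H2), including RN. For $p<1/2$ and $Q=M$, a small Yang-Mills charge drives $\beta$ to zero for neutral massless fields.

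These results concern test fields on a fixed background, and they do not establish nonlinear inextendibility of the metric. We have not treated massless fields on exactly extremal black holes. For $p<1/2$ we have treated only neutral massless fields under (15), so violations elsewhere in that parameter range are not excluded.

## References

[1] R. Penrose, in *Gravitational Radiation and Gravitational Collapse*, IAU Symp. 64 (1974).

[2] D. Christodoulou, *The Formation of Black Holes in General Relativity*, arXiv:0805.3880.

[3] J. Luk and S.-J. Oh, arXiv:1501.04598.

[4] E. Gleeson, arXiv:1701.06668.

[5] C. Kehle and Y. Shlapentokh-Rothman, arXiv:1804.05438.

[6] J. Luk, S.-J. Oh and Y. Shlapentokh-Rothman, arXiv:2201.12294.

[7] D. Gajic, arXiv:1509.06568.

[8] Y. Angelopoulos, S. Aretakis and D. Gajic, arXiv:1807.03802.

[9] D. Gajic and J. Luk, arXiv:1709.09137.

[10] M. Van de Moortel, arXiv:1704.05790.

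[11] C. Kehle and M. Van de Moortel, arXiv:2105.04604.

[12] F. Pasqualotto, Y. Shlapentokh-Rothman and M. Van de Moortel, arXiv:2303.17767.

[13] D. Gajic, arXiv:2603.28861.

[14] P. Hintz and A. Vasy, arXiv:1512.08004.

[15] V. Cardoso, J. L. Costa, K. Destounis, P. Hintz and A. Jansen, arXiv:1711.10502.

[16] Z. Tu, M. Tang and Z. Xu, arXiv:2501.06409.

[17] J. Sadeghi et al., arXiv:2301.11968.

[18] S. Chandrasekhar and J. B. Hartle, Proc. R. Soc. Lond. A **384**, 301 (1982).

[19] S. H. Mazharimousavi and M. Halilsoy, Phys. Lett. B **681**, 190 (2009).

[20] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Oxford, 1989).

[21] M. M. Crum, Q. J. Math. **6**, 121 (1955).
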